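# Quantum decay of correlations on a unitary Meiss–Ott tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sticking in a mixed phase space is modeled classically by the Meiss–Ott Markov tree, for which correlations decay as $t^{-(\gamma-1)}$. We quantize the tree as a network of random unitary matrices and determine its decay with proof, for fixed or random scaling factors. The classical law holds until the correlation function has fallen to order $h^\alpha$, where $h$ is Planck's constant. Later it equals $h^\alpha\exp[-(\sigma+o(1))\sqrt{\ln(th^\beta)}]$, with $\alpha$, $\beta$ and $\sigma$ given explicitly by the scaling factors. For a linear chain this confirms an earlier perturbative estimate. For a branching tree the accepted exponents of the break time and of the trapped fraction must be replaced. The decay is slower than any power, and it is not reproduced by the quantum-modified Markov model of Alus, Fishman and Srednicki.

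## I. Introduction

This paper concerns the quantum slowing of the decay of correlations in systems with mixed phase space. Near a regular island, partial barriers divide the chaotic component into a hierarchy of regions that exchange area through turnstiles [1]. Meiss and Ott modeled the motion as a Markov process on a tree [2], and the model was later extended to random scaling factors [3,4]. For an initial density uniform over the tree, the survival probability decays as

$$P(t)\sim t^{-(\gamma-1)},\tag{1}$$

with $\gamma\approx1.57$ for typical maps. If only sticking trajectories contribute to correlations [5], correlation functions obey the same law.

Alus, Fishman and Srednicki [6] computed a quantum correlation function for the standard map. Their fitted exponent fell from $0.81$ to $0.1$ as $h=2\pi\hbar$ was increased sixteenfold. To explain this they conjectured that the rate through a turnstile of flux $W$ is multiplied by $\tanh(W/\hbar)$, and assumed that the turnstiles still act independently. The resulting master equation was studied numerically, and the quantum decay law was left open.

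The sharpest earlier predictions concern a linear chain of regions. Ketzmerick *et al.* [7] introduced the flux barrier, the place where $W\approx h$. They estimated the fraction $f$ of states behind it, and Hufnagel, Ketzmerick and Weiss [8] estimated the break time $t_*$ (see also [9]):

$$f\sim h^{1-1/\gamma},\qquad t_*\sim h^{-1/\gamma}.\tag{2}$$

The first law remains the reference point in recent work [10]. Reference [8] is the closest to ours. It argues perturbatively that a resonance width behind the barrier is a product of couplings. This gives a width distribution with a factor $\exp(-\text{const}\sqrt{|\ln\Gamma|})$, which was checked numerically. It refines the $1/t$ law for quantum recurrences of Casati, Maspero and Shepelyansky [11].

In the present work we treat the full tree, with all interference retained. We use the random-matrix description of chaotic regions [12], in the unitary form introduced for one barrier by Michler *et al.* [13]. We prove the decay law on both sides of the break time, without perturbation theory or a Markov assumption. The results are theorems about this model, and not about the standard map itself.

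In Sec. II we define the model, state the result and compare it with earlier predictions. The proof is given in Sec. III, which ends with the modified Markov model of [6]. Section IV contains the conclusions.

## II. Classical and quantum decay on the tree

Each state $S$ of the tree is a chaotic region of area $A_S$. It is joined to its parent $S^-$ by a turnstile of flux $W_S$, and its classical time scale is $\tau_S=A_S/W_S$. It has $b\ge1$ daughters, with areas $a_iA_S$ and fluxes $w_iW_S$. The root has area $1$ and leaks to the chaotic sea with a fixed flux $W_0\le1/[4(b+1)]$.

The vectors $(a_i,w_i)_{i\le b}$ at different states are independent and identically distributed, and may be nonrandom. Their average is denoted by $\langle\cdot\rangle$. We assume that for some constants $w_{\min}>0$ and $\theta<1$,

$$w_{\min}\le w_i\le\theta a_i,\qquad \sum_i a_i\le\theta.\tag{3}$$

Thus $W_S$ decreases and $\tau_S$ increases geometrically along every path, and the subtree of $S$ has area at most $A_S/(1-\theta)$. The classical exponent solves [2,3]

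$$\Big\langle\sum_i a_i(a_i/w_i)^{\gamma-1}\Big\rangle=1.\tag{4}$$

We assume $\gamma<2$, as for the value quoted above.

To quantize, we retain the states with $A_S\ge4(b+1)h$. Each carries a Hilbert space $\mathcal H_S$ of dimension $N_S=\lfloor A_S/h\rfloor$ and an independent Haar-distributed unitary $V_S$. The Haar average is denoted by $\mathbb E$.

Let $g_S=W_S/h$. The turnstile of $S$ pairs $M_S=\lceil g_S\rceil$ basis vectors of $\mathcal H_S$, called channels, with as many in $\mathcal H_{S^-}$. Since $(b+1)M_S\le N_S$, we can take the channels of different turnstiles to be distinct. On each pair the turnstile operator $\mathcal T$ acts as

$$\begin{pmatrix}\sqrt{1-T_S}&i\sqrt{T_S}\\ i\sqrt{T_S}&\sqrt{1-T_S}\end{pmatrix},\qquad T_S=\min(1,g_S)^\kappa .\tag{5}$$

We call the turnstile, and the state $S$, *wide* if $g_S\ge1$ and *narrow* otherwise. All wide states are retained, and we take $h$ so small that the root is wide.

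Any $\kappa>0$ is allowed. For $\kappa=1$ a narrow turnstile transmits its classical flux. For $\kappa=2$ it transmits the flux $W\tanh(W/\hbar)$ of [6], up to a bounded factor.

The operator $\mathcal T$ annihilates the exit channels of the root, whose projector is $\pi_0$. It is the identity on the remaining basis vectors. One time step is $U=V\mathcal T$ with $V=\bigoplus_SV_S$, which is unitary apart from the leak. We study

$$P(t)=\left\langle\frac{\mathbb E\,\mathrm{Tr}\,(U^\dagger)^tU^t}{\sum_SN_S}\right\rangle .\tag{6}$$

This is the quantum counterpart of (1). It is also the normalized autocorrelation function of the projector on the sticky region, when nothing returns from the sea.

The decay is governed by

$$m(s)=\Big\langle\sum_i a_iw_i^{-s}\Big\rangle .\tag{7}$$

This function is increasing, with $m(0)<1<m(1)$. Let $\alpha\in(0,1)$ solve $m(\alpha)=1$, and define

$$\beta=\frac{\langle\sum_i a_iw_i^{-\alpha}\ln(a_i/w_i)\rangle}{\langle\sum_i a_iw_i^{-\alpha}\ln(1/w_i)\rangle},\qquad J=-\int_0^\alpha\ln m(s)\,ds,\qquad \sigma=2\sqrt{J/\kappa}.\tag{8}$$

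Below, $c$ and $C$ are positive constants independent of $h$ and $t$. The symbol $\asymp$ means equality up to such constants.

**Main result.** *For small $h$ and all $t\ge2$,*

$$c\,t^{1-\gamma}-Ch^\alpha\le P(t)\le C\,(t^{1-\gamma}+h^\alpha).\tag{9}$$

*Hence $P(t)\asymp t^{1-\gamma}$ for $t\le ct_*$, where $t_*=h^{-\alpha/(\gamma-1)}$. Next fix $\eta>0$, and let $h\to0$ with*

$$t\ge t_*h^{-\eta},\qquad \ln t=o(\ln^2h).\tag{10}$$

*Then*

$$P(t)=h^\alpha\exp\Big[-(\sigma+o(1))\sqrt{\ln(th^\beta)}\,\Big].\tag{11}$$

In particular, $P(h^{-s})=h^{\min\{(\gamma-1)s,\,\alpha\}+o(1)}$ for every $s>0$.

Consider first equal, nonrandom factors $a$ and $w$. Then

$$\alpha=\frac{\ln(ba)}{\ln w},\qquad \sigma=|\ln(ba)|\sqrt{\frac{2}{\kappa|\ln w|}}.$$

For $b=\kappa=1$ we recover (2), and $\sigma$ is the constant predicted for the resonance widths in [8].

For every nonrandom tree that branches, (2) fails. To see this, put $q_i=a_i^\gamma w_i^{1-\gamma}$. By (4), $\sum_iq_i=1$, so $m(1-1/\gamma)=\sum_iq_i^{1/\gamma}>1$ when $b\ge2$. Therefore $\alpha<1-1/\gamma$. The trapped fraction is larger, and the break time shorter, by powers of $h$. For example, $b=2$, $a=1/8$, $w=1/64$ gives $\gamma=5/3$. The trapped fraction is $h^{1/3}$ rather than $h^{2/5}$, and $t_*=h^{-1/2}$ rather than $h^{-3/5}$.

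On a log-log plot the leading form in (11) has the local exponent

$$\gamma_q-1=\frac{\sigma}{2\sqrt{\ln(th^\beta)}}.\tag{12}$$

It varies slowly with $t$ and decreases as $h$ grows, which is the trend seen in [6]. The times simulated there are too short for a quantitative test of an asymptotic formula.

## III. Detailed analysis of the escape from the tree

Let $Y_S$ be the sum of $\ln(1/g)$ over the narrow turnstiles between $S$ and the exit. The product of the transmissions along this path is $e^{-\kappa Y_S}$. The product rule of [8] suggests that $S$ empties at a time of roughly $\tau_Se^{\kappa Y_S}$. We prove bounds of this kind in Secs. III A–E and then sum them over the tree.

The main difficulty is that of order $\ln(1/h)$ wide turnstiles lie in front of the barrier. Losing a constant factor at each would destroy (11).

We use several standard methods. These are fractional moments with phase averaging [14,15], differentiation along the unitary group [16], and the change of measure for branching random walks [17]. In Secs. III A–E the tree is fixed, and all constants are uniform over trees that obey (3).

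### A. Reduction to one region

We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, and $\hat x=\min(1,x)$. Let $\Pi_S$ project on $\mathcal H_S$. The survival probability $P_S(t)=\mathbb E|U^t\Pi_S|^2/N_S$ is nonincreasing in $t$, and

$$P(t)\asymp\Big\langle\sum_{S\ \rm retained}A_SP_S(t)\Big\rangle .\tag{13}$$

Let $0<\epsilon<1$, $z=\sqrt{1-\epsilon}$ and $\mathcal G=(1-zU)^{-1}V$. For a unit vector $v$ put $n(v)=\epsilon\,\mathbb E|\mathcal Gv|^2$. If the wave is stopped with probability $\epsilon$ per step, $n(v)$ is the probability that it is stopped before it escapes.

Let $n_S$ be the mean of $n(v)$ over an orthonormal basis of $\mathcal H_S$. Invariance under $V\to e^{i\varphi}V$ removes the cross terms in the series for $\mathcal G$, so

$$n_S=\epsilon\sum_{t\ge0}(1-\epsilon)^tP_S(t).\tag{14}$$

Monotonicity of $P_S$ gives

$$P_S(t)\le2n_S\quad(\epsilon=1/t),\qquad P_S(t)\ge n_S-\tfrac14\quad(\epsilon=1/4t).\tag{15}$$

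We now eliminate all regions except $S$. Every $\phi\in\mathcal H_S$ has a unique extension $\Phi$ with $\Pi_S\Phi=\phi$ and $(1-\Pi_S)(1-zU)\Phi=0$. Define the reflection matrix by $R_S\phi=z\Pi_S\mathcal T\Phi$. Because $|(1-\Pi_S)\Phi|=z|(1-\Pi_S)\mathcal T\Phi|$,

$$|\phi|^2-|R_S\phi|^2=\epsilon|\Phi|^2+z^2|\pi_0\Phi|^2.\tag{16}$$

This splits $D_S=1-R_S^\dagger R_S$ into a stopping part $D_S^{\rm st}\ge\epsilon$ and an escape part $D_S^{\rm esc}\ge0$. None of these matrices depends on $V_S$.

For $v\in\mathcal H_S$, the vector $\mathcal Gv$ is the extension of the solution of $\phi=V_S(v+R_S\phi)$. Hence

$$n(v)=\mathbb E\,v^\dagger G^\dagger D^{\rm st}_SGv,\qquad G=(V_S^\dagger-R_S)^{-1}.\tag{17}$$

On a tree, $R_S$, $D_S^{\rm st}$ and $D_S^{\rm esc}$ are block diagonal. Each turnstile of $S$ has a block, which depends only on the unitaries beyond that turnstile. On the remaining interior block $D_S=D_S^{\rm st}=\epsilon$.

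Let $K_S=K_S^{\rm st}+K_S^{\rm esc}$ be the trace of $D_S$ on the block that leads towards the exit. Then $K_S^{\rm esc}=\mathrm{Tr}D_S^{\rm esc}$. At the root $K_S=M_S$ and $K_S^{\rm st}=\epsilon M_S$.

### B. A single chaotic region

In this subsection $V$ is Haar distributed on $\mathrm U(N)$ and $R$ is a fixed strict contraction. Put

$$G=(V^\dagger-R)^{-1},\qquad D=1-R^\dagger R,\qquad d=\mathrm{Tr}D.$$

Let $0\le D'\le D$, let $v$ be a unit vector, and let $p\ge1$ be an integer. Where $\pi$ appears, it is a projector of rank $M$, $0<M<N$, with $\pi R=R\pi=0$, and $r=\pi G\pi$. We write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$.

We need five estimates, all uniform in $N$ and $R$:

$$\mathbb E\,\mathrm{Tr}\,\pi G^\dagger D'G\pi\le\mathrm{Tr}D',\tag{18}$$

$$\mathbb E\,v^\dagger G^\dagger D'Gv=[1+O(d^{-1/2})]\,\frac{\mathrm{Tr}D'}{d}\qquad(d\ge56),\tag{19}$$

$$\big\|\,|r|^2-M^2/d\,\big\|_{2p}\le C_p\sqrt M\qquad(M\ge28p),\tag{20}$$

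$$\mathbb E\,(M-|r|^2)^{-1/2}\le6\,[\min(1,d-M)]^{-1/2},\tag{21}$$

$$N^{-1}\,\mathbb E\,\mathrm{Tr}\,G^\dagger D'G\le\min\{1,\ C(\mathrm{Tr}D'/\hat d)^{1/3}\}.\tag{22}$$

Equation (19) is the Hauser–Feshbach formula [18] with an error bound.

Write $R=\Omega(R^\dagger R)^{1/2}$, with $\Omega$ unitary and equal to $1$ on the range of $\pi$. Absorbing $\Omega$ in $V$ only multiplies $G$ on the right by $\Omega$. We may therefore assume $R\ge0$.

From $G=V(1+RG)=(1+GR)V$ we obtain

$$G^\dagger DG=1+RG+G^\dagger R,\qquad GDG^\dagger=1+GR+RG^\dagger.\tag{23}$$

Phase invariance gives $\mathbb EG=0$, so both matrices have mean $1$. Since $\pi\le D$, this proves (18) and the bound $1$ in (22). Also $\pi G^\dagger DG\pi=\pi GDG^\dagger\pi=\pi$, so $r$ is a contraction.

*Proof of (19).* Under $V^\dagger\to V^\dagger e^{sX}$ with $X$ anti-Hermitian, the derivatives at $s=0$ are

$$\partial_XG=-(1+GR)XG,\qquad\partial_XG^\dagger=G^\dagger X(1+RG^\dagger).$$

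Haar invariance gives $\mathbb E\,\partial_X\Psi=0$ for every polynomial $\Psi$ in the entries of $G$ and $G^\dagger$. By linearity this holds for all complex $X$, with $\partial_X$ defined by these two formulas.

Let $u$ be a unit vector and $F_u=u^\dagger Gv$. Take $X=e_ku^\dagger$, apply the identity to $(e_k^\dagger DGv)\Psi$, and sum over the basis vectors $e_k$. The result is

$$\mathbb E[ZF_u\Psi]=\mathbb E[\partial\Psi],\qquad Z=\mathrm{Tr}\,D(1+GR).\tag{24}$$

Here $\partial$ is $\partial_X$ evaluated at $X=DGvu^\dagger$. With $\chi=(1+GR)DGv$ and $\nu=v^\dagger G^\dagger DGv$,

$$\partial F_{u'}=-F_u\,u'^\dagger\chi,\qquad\partial\bar F_{u'}=\nu\,u^\dagger(1+RG^\dagger)u'.\tag{25}$$

The key fact is that (23) implies

$$\mathrm{Re}\,Z=\tfrac12\big(d+\mathrm{Tr}\,DGDG^\dagger\big)\ge d/2.$$

Choosing $\Psi=F_u^{p-1}\bar F_u^p$ gives

$$\mathbb E\,Z|F_u|^{2p}=\mathbb E\,|F_u|^{2p-2}\big[p\nu(1+u^\dagger RG^\dagger u)-(p-1)\bar F_u\,u^\dagger\chi\big].\tag{26}$$

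Let $\mu$ be the maximum of $\|F_u\|_{2p}$ over unit vectors $u$ and $v$. By (23), both $\nu$ and $\nu'=u^\dagger GDG^\dagger u$ have $L^{2p}$ norm at most $1+2\mu$. Since $|u^\dagger GRDGv|\le\sqrt{\nu\nu'}$, we have $\|u^\dagger\chi\|_{2p}\le1+3\mu$. Hölder's inequality in (26), at the maximizing pair, yields

$$\tfrac12d\mu^2\le p(1+4\mu+5\mu^2)\le p(3+7\mu^2).$$

For $d\ge28p$ it follows that $\mu^2\le12p/d$. Evaluating $Z$ in the eigenbasis of $D$ then gives $\|Z-d\|_{2p}\le d\mu\le\sqrt{12pd}$.

Now set $p=1$ in (26). The right side is $1+O(d^{-1/2})$. Replacing $Z$ by $d$ on the left costs at most $\|Z-d\|_2\|F_u\|_4^2=O(d^{-1/2})$. Thus $d\,\mathbb E|F_u|^2=1+O(d^{-1/2})$. Expanding $D'$ in its eigenvectors gives (19).

*Proof of (20).* Take $v$ in the range of $\pi$. Put $x=|\pi Gv|^2\le1$ and $\Delta=x-M/d$. By (23), $\nu=1$ and $|\pi\chi|\le2$.

Use $\Psi=\bar F_u\Delta^{2p-1}$ in (24), and sum over an orthonormal basis $u$ of the range of $\pi$. Equation (25) gives $\partial\bar F_u=1$ and $\partial x=F_u[1-(\pi Gv)^\dagger\chi]$. Therefore

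$$\mathbb E\,(Zx-M)\Delta^{2p-1}=(2p-1)\,\mathbb E\,\Delta^{2p-2}x\,[1-(\pi Gv)^\dagger\chi].$$

Since $Zx-M=d\Delta+(Z-d)x$, Hölder's inequality gives

$$d\|\Delta\|_{2p}^2\le\sqrt{12pd}\,\|\Delta\|_{2p}+6p.$$

Hence $\|\Delta\|_{2p}\le C_p/\sqrt d$. Summing over $M$ orthonormal vectors $v$ and using $d\ge M$ proves (20).

*Proof of (21).* We show that the worst case is the one in which all loss outside $\pi$ is in a single channel. Write $R=\mathrm{diag}(0_M,\rho_1,\dots,\rho_{N-M})$. For $\delta>0$ let

$$I(\rho)=\mathbb E\,(M+\delta-|r|^2)^{-1/2}.$$

The contraction $r$ is holomorphic in the $\rho_j$ on the unit polydisc. The integrand is a convex increasing function of $|r|^2$, so $I$ is plurisubharmonic. By Haar invariance $I$ is symmetric and depends only on the moduli $|\rho_j|$.

A plurisubharmonic function of the moduli is convex in the variables $\ln|\rho_j|$ [19]. Moreover, $I$ is continuous on $[0,1]^{N-M}$ by bounded convergence, because $V^\dagger-R$ is almost surely invertible.

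The vector $(\ln\rho_j)$ is a convex combination of the permutations of $(\sum_j\ln\rho_j,0,\dots,0)$. Hence

$$I(\rho)\le I(\rho_*,1,\dots,1),\qquad\rho_*^2=\prod_j\rho_j^2\le e^{-(d-M)}.$$

Vanishing $\rho_j$ are covered by continuity.

At the point $(\rho_*,1,\dots,1)$, eliminate the lossless channels, which we call block 2. This replaces $V$ by $\tilde V=V_{11}+V_{12}(1-V_{22})^{-1}V_{21}$. The matrix $\tilde V$ is unitary by norm conservation, and its law is left invariant. It is therefore Haar distributed on $\mathrm U(M+1)$. If $f$ is its diagonal entry in the lossy channel, then

$$M-|r|^2=\frac{(1-\rho_*^2)(1-|f|^2)}{|1-\rho_*f|^2}\ge\tfrac14(1-\rho_*^2)(1-|f|^2).$$

The probability that $1-|f|^2<s$ is $s^M\le s$, so $\mathbb E(1-|f|^2)^{-1/2}\le2$. Using $1-e^{-x}\ge\hat x/2$ and letting $\delta\to0$ gives (21).

*Proof of (22).* Let $v$ be a unit eigenvector of $R$, with eigenvalue $\rho$. Let $G^\circ$ be built from $R(1-vv^\dagger)$, and put $f=v^\dagger G^\circ v$. Then $Gv=G^\circ v/(1-\rho f)$.

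The substitution $V\to Ve^{i\varphi vv^\dagger}$ multiplies $G^\circ v$ by $e^{i\varphi}$. Averaging over $\varphi$ gives

$$\mathbb E\,v^\dagger G^\dagger D'Gv=\mathbb E\,(x/Q),\qquad x=v^\dagger G^{\circ\dagger}D'G^\circ v,\quad Q=1-\rho^2|f|^2.$$

Equation (23) for $G^\circ$ shows that $Q=v^\dagger G^{\circ\dagger}DG^\circ v\ge x$. Consequently

$$\mathbb E(x/Q)\le\mathbb E(x/Q)^{1/3}\le(\mathbb Ex)^{1/3}(\mathbb EQ^{-1/2})^{2/3}.$$

By (18), $\mathbb Ex\le\mathrm{Tr}D'$. If $1-\rho^2\ge d/2$, then $Q\ge d/2$. Otherwise the other channels carry a loss of at least $d/2$, and we apply (21) with $M=1$ to $Q\ge1-|f|^2$. In both cases $\mathbb EQ^{-1/2}\le C\hat d^{-1/2}$. Averaging over the eigenvectors proves (22).

### C. Passage through a turnstile

Consider the block of $R_S$ that faces a neighbor $S'$, through a turnstile with $M$ channels and transmission $T=1-\rho^2$. Let $\pi$ project on the matching channels of $S'$. Let $G^\circ$ be the matrix $G$ of $S'$ with that block of $R_{S'}$ set to zero, and let $r=\pi G^\circ\pi$.

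Per unit incident amplitude, the amplitude $y$ entering $S'$ obeys $y=z(i\sqrt T+\rho ry)$. Thus

$$y=\frac{iz\sqrt T}{1-z\rho r},\qquad\text{block of }R_S=z\,\frac{\rho-zr}{1-z\rho r}.\tag{27}$$

Either $\rho=0$ or $r$ is a number, so $y$ is a scalar. The trace $K$ of $D_S$ on this block therefore satisfies

$$K\ge M-|r|^2\quad(\text{wide}),\qquad K\ge\tfrac14T(1-|r|^2)\quad(\text{narrow}).\tag{28}$$

Let a tilde denote restriction to the other blocks of $S'$. By (16), the two parts of $K$ are

$$\begin{aligned}K^{\rm st}&=\epsilon M+|y|^2\,\mathrm{Tr}\,\pi G^{\circ\dagger}(\epsilon\pi+\tilde D^{\rm st}_{S'})G^\circ\pi,\\ K^{\rm esc}&=|y|^2\,\mathrm{Tr}\,\pi G^{\circ\dagger}\tilde D^{\rm esc}_{S'}G^\circ\pi.\end{aligned}\tag{29}$$

The substitution $V_{S'}\to V_{S'}e^{i\varphi\pi}$ rotates the phase of $r$ and leaves these traces unchanged. For a narrow turnstile, the phase average of $|y|^2$ is $z^2T/(1-z^2\rho^2|r|^2)\le1$. That of $|y|^{1/2}$ is at most $CT^{1/4}$. For a wide turnstile $|y|=z$.

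We draw three consequences. First, take $S'=S^-$ and average over $V_{S^-}$ alone. Here $d-M\ge K_{S^-}$, so (21) and (28) give

$$\mathbb E_{V_{S^-}}\hat K_S^{-1/2}\le13\,(T_S\hat K_{S^-})^{-1/2}.\tag{30}$$

Second, for narrow $S$ the trace in $K_S^{\rm esc}$ is at most $1$. By (18), its mean over $V_{S^-}$ is at most $K_{S^-}^{\rm esc}$. Apply the phase average and Jensen's inequality at each of the $k$ narrow turnstiles on the path. This gives

$$\mathbb E\,(K_S^{\rm esc})^{1/4}\le C^ke^{-\kappa Y_S/4}.\tag{31}$$

Third, (18) and (29) give $\mathbb EK^{\rm st}\le2\epsilon M+\mathbb E\,\mathrm{Tr}\tilde D_{S'}^{\rm st}$ for any neighbor. Let $S$ lie in the subtree of $S_0$, and iterate this inequality away from $S$ throughout that subtree. Every basis vector contributes $\epsilon$ at most once. The only block left over is the one leading out of $S_0$. The subtree has dimension at most $C\tau_{S_0}g_{S_0}$, so

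$$\mathbb E\,\mathrm{Tr}D_S^{\rm st}\le C\epsilon\tau_{S_0}g_{S_0}+\mathbb EK_{S_0}^{\rm st}.\tag{32}$$

### D. The regions in front of the flux barrier

Let $\lambda=(1-\theta)/2$. We first show that for every wide $S$ and every $p$,

$$\mathrm{Prob}(K_S<\lambda g_S)\le C_pg_S^{-p}.\tag{33}$$

This bound, like (36) and (37) below, is trivial for bounded $g_S$. We may thus assume that $g_S$ is large.

By (20), (28) and Markov's inequality, except with probability $C_pg_S^{-p}$,

$$K_S\ge\frac{M_SK_{S^-}}{M_S+K_{S^-}}-M_S^{2/3}.$$

Suppose $K_{S^-}\ge\lambda g_{S^-}\ge\lambda g_S/\theta$. The fraction is then at least $\lambda g_S/(\theta+\lambda)$. Since $\theta+\lambda<1$, it follows that $K_S\ge\lambda g_S$. This inequality holds at the root, and the exceptional probabilities along the path form a geometric series. This proves (33).

Let $n_S^+$ and $n_S^-$ be the largest and smallest values of $n(v)$ on $\mathcal H_S$. Put

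$$q_S=\mathbb E\big[\mathrm{Tr}D_S^{\rm st}/\mathrm{Tr}D_S\,;\ K_S\ge\lambda g_S\big],$$

where the average is restricted to the indicated event. This event does not depend on $V_S$. Use (19) in (17) on the event, and the bound $1$ off it. Then

$$(1-Cg_S^{-1/2})\,q_S\le n_S^-\le n_S^+\le(1+Cg_S^{-1/2})\,q_S+C_pg_S^{-p}.\tag{34}$$

Neighboring regions are related by conservation of probability. Let $\Pi$ project on the subtree of $S$. Let $\pi$ and $\pi'$ project on the channels of its turnstile in $S$ and in $S^-$, with $\pi'=0$ at the root. Put $\mathsf n=\epsilon\,\mathbb E\,\mathcal G^\dagger\mathcal G$.

We have $\mathcal G=(1+z\mathcal G\mathcal T)V$, $\mathbb E\mathcal G=0$, and $\mathcal T\Pi\mathcal T^\dagger=\Pi-\pi+\pi'$. Hence

$$\mathrm{Tr}\,\Pi\mathsf n=\epsilon\,\mathrm{Tr}\,\Pi+z^2\,\mathrm{Tr}\,(\Pi-\pi+\pi')\mathsf n.$$

Since $\Pi\ge\pi$, this implies $\mathrm{Tr}\,\pi\mathsf n\le\epsilon\,\mathrm{Tr}\,\Pi+\mathrm{Tr}\,\pi'\mathsf n$. Dividing by $M_S$,

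$$n_S^-\le n_{S^-}^++C\epsilon\tau_S,\tag{35}$$

where the first term is absent at the root.

Iterate (34) and (35) from the root. The product of the factors $1+Cg^{-1/2}$ is bounded, however long the path. The sums of $\tau$ and of $g^{-p}$ are dominated by their last terms. Therefore

$$n_S^+\le C_p(\epsilon\tau_S+g_S^{-p}).\tag{36}$$

Finally, $\mathrm{Tr}D_S\le\epsilon N_S+(b+1)M_S$, $K_S^{\rm st}\le M_S$ and $q_S\le\min(1,2n_S^+)$. With (33) and (36), and since $p$ is arbitrary, these give

$$\mathbb EK_S^{\rm st}\le C_p(\epsilon\tau_Sg_S+g_S^{-p}).\tag{37}$$

At the root the term $g_S^{-p}$ can be omitted.

### E. Trapping behind the flux barrier

Let $S$ lie $k\ge0$ generations below a wide state $S_0$. Apply (22) to (17), with $d\ge K_S$, and then Hölder's inequality:

$$n_S\le\mathrm{Prob}(K_{S_0}<1)+C\,(\mathbb E\,\mathrm{Tr}D_S^{\rm st})^{1/3}\big(\mathbb E[\hat K_S^{-1/2};\,K_{S_0}\ge1]\big)^{2/3}.$$

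Iterating (30) bounds the last average by $13^ke^{\kappa Y_S/2}$. Using (32), (33) and (37), we obtain

$$n_S\le C_p\,13^k\big[(\epsilon\tau_{S_0}g_{S_0}+g_{S_0}^{-p})\,e^{\kappa Y_S}\big]^{1/3}.\tag{38}$$

Again $g_{S_0}^{-p}$ is omitted if $S_0$ is the root.

For the opposite bound, (17) and (23) give $1-n_S=N_S^{-1}\mathbb E\,\mathrm{Tr}\,G^\dagger D_S^{\rm esc}G$. Apply (22) with $d\ge\epsilon N_S$. Then use $\min(1,x^{1/3})\le x^{1/4}$ and (31). If the path of $S$ contains $k\ge1$ narrow turnstiles,

$$1-n_S\le C^k\left[\frac{e^{-\kappa Y_S}}{\min(1,\epsilon N_S)}\right]^{1/4}.\tag{39}$$

### F. Sums over the tree

The sums in this subsection run over the infinite classical tree.

Suppose $\omega(a,w)>0$ satisfies $\langle\sum_ia_i\omega(a_i,w_i)\rangle=1$. These weights define a random path with independent steps. Consider the states at which some condition is first met, where every path meets it within a bounded number of steps. The mean sum of $A_S\prod\omega$ over these states, with the product taken along the path, is a total probability and equals $1$.

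Choose $\omega=(a/w)^{\gamma-1}$, and then $\omega=w^{-\alpha}$. By (3) the overshoot at first passage is bounded, and a subtree has area comparable to that of its top state. Thus, for $t\ge1$,

$$\Big\langle\sum_{\tau_S\ge t}A_S\Big\rangle\asymp t^{1-\gamma},\qquad\Big\langle\sum_{g_S<g}A_S\Big\rangle\asymp\min(1,gh)^\alpha.\tag{40}$$

Integrate the first relation, using $\gamma<2$. Sum the second over dyadic ranges of $g$, using $\alpha<1$. This gives

$$\Big\langle\sum_SA_S\min(1,\tau_S/t)\Big\rangle\le Ct^{1-\gamma},\qquad\Big\langle\sum_{g_S\ge g}\frac{A_S}{g_S}\Big\rangle\le Ch^\alpha g^{\alpha-1}.\tag{41}$$

Now use the random path with $\omega=w^{-\alpha}$, and let $L=\ln(1/h)$. By (4), the step variable $(a/w)^{\gamma-1}w^\alpha$ has mean $1$. Jensen's inequality then gives $\beta\le\alpha/(\gamma-1)$.

By (8), $\ln\tau_S+\beta\ln W_S$ has bounded independent increments of mean zero. The path reaches its first narrow state within $CL$ steps. Over that part of the path, Hoeffding's maximal inequality [20] gives

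$$\mathrm{Prob}\big(\max|\ln\tau_S+\beta\ln W_S|>x\big)\le Ce^{-cx^2/L}.\tag{42}$$

It remains to find the area with large $Y_S$. Let $S_1$ be the first narrow state on a path, and let $S$ be $n\ge1$ generations below it. Let $\xi_j=\ln(1/w)$ for the $j$th step, counted upwards from $S$. Then

$$Y'\le Y_S\le Y'+Cn,\qquad Y'=\sum_{j=1}^nj\xi_j.$$

Summing over this generation and using independence,

$$\Big\langle\sum_S\frac{A_S}{A_{S_1}}\,e^{\alpha Y'/n}\Big\rangle=\prod_{j=1}^nm(\alpha j/n)\asymp e^{-nJ/\alpha}.\tag{43}$$

The mean relative area with $Y_S\ge y$ in this generation is therefore at most $C\exp(-\alpha y/n-nJ/\alpha)$. The exponent is at most $-2\sqrt{Jy}$. Summing over $n$, for large $y$,

$$\Big\langle\sum_{S\text{ below }S_1,\ Y_S\ge y}\frac{A_S}{A_{S_1}}\Big\rangle\le C\sqrt y\,e^{-2\sqrt{Jy}}.\tag{44}$$

For a matching lower bound take $n=\lceil\alpha\sqrt{y/J}+y^{1/3}\rceil$. Normalize the terms of (43) to a probability measure. Under it the $\xi_j$ are independent and bounded, with means $(\ln m)'(\alpha j/n)$. The mean of $Y'$ is

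$$\frac{n^2}{\alpha^2}\int_0^\alpha s\,(\ln m)'(s)\,ds+O(n)=\frac{n^2J}{\alpha^2}+O(n).$$

This exceeds $y$ by an amount $\asymp y^{5/6}$, while the standard deviation is $O(y^{3/4})$. By Chebyshev's inequality, $y\le Y'\le y+Cy^{5/6}$ with probability at least $1/2$. Removing the weight $e^{\alpha Y'/n}$, we find for this single generation

$$\Big\langle\sum_{Y_S\ge y}\frac{A_S}{A_{S_1}}\Big\rangle\ge\exp\big(-2\sqrt{Jy}-Cy^{1/3}\big).\tag{45}$$

### G. The decay law

*Proof of (9).* For the upper bound use (13) and (15) with $\epsilon=1/t$. By (36) with $p=1$ and (41), the wide states contribute at most $C(t^{1-\gamma}+h^\alpha)$. By (40), the narrow states have mean area at most $Ch^\alpha$.

For the lower bound, consider the vectors $\psi\in\mathcal H_S$ such that $V_S^j\psi$ is orthogonal to all channels for $0\le j<t$. They lose no norm in $t$ steps, and form a subspace of codimension at most $(b+1)M_St$. For wide $S$ we have $M_S/N_S\le4/\tau_S$. Hence $P_S(t)\ge1/2$ if $\tau_S\ge8(b+1)t$. By (40), these wide states have mean area at least $ct^{1-\gamma}-Ch^\alpha$.

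*Upper bound in (11).* Put $\ell=\ln(th^\beta)$. By (10) and $\beta\le\alpha/(\gamma-1)$,

$$\ell\ge\eta L,\qquad\ln(t/t_*)\ge c_\eta\ell,\qquad\sqrt\ell=o(L).$$

Fix $\delta>0$, sufficiently small in terms of $\eta$ and the model. Set $\epsilon=1/t$ and $g_0=e^{\delta^3\ell}$. For a state with $g_S<g_0$, let $S_0$ be the first state on its path with $g<g_0$. Either $S_0$ is the root or $g_{S_0}\ge w_{\min}g_0$. In both cases it is wide for small $h$. We divide the states into four classes.

(i) States with $g_S\ge g_0$. By (36) and (41), they contribute at most $Ch^\alpha[(t/t_*)^{1-\gamma}+g_0^{\alpha-1}]$.

(ii) Other states with $\ln\tau_{S_0}>\beta L+\delta\ell$. The change of measure and (42) bound their mean area by $C(g_0h)^\alpha e^{-c\delta^2\ell^2/L}$. This is at most $Ch^\alpha e^{(\delta^3-c\eta\delta^2)\ell}$.

(iii) Other states with $\kappa Y_S\le(1-2\delta)\ell$. Apply (38) with $p\ge\delta^{-3}$. The square bracket is at most $C_pe^{-(\delta-\delta^3)\ell}$. Since $Y_S$ grows at least quadratically with the number of narrow turnstiles, $k\le C(\delta^3\ell+\sqrt\ell)$. Hence $n_S\le e^{-\delta\ell/4}$ for small $h$. By (40), the contribution is at most $Ch^\alpha e^{(\delta^3-\delta/4)\ell}$.

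(iv) The rest, which have $\kappa Y_S>(1-2\delta)\ell$. By (40) and (44), their mean area is at most $Ch^\alpha\sqrt\ell\,\exp[-\sigma\sqrt{(1-2\delta)\ell}]$.

The first three contributions are $h^\alpha$ times a quantity exponentially small in $\ell$, so the last bound dominates. Letting $h\to0$ and then $\delta\to0$ proves the upper bound.

*Lower bound in (11).* Set $\epsilon=1/4t$. Consider the first narrow states $S_1$ with $\ln\tau_{S_1}\ge\beta L-\delta\ell$. By the change of measure and (42), they have mean area at least $ch^\alpha$.

Below each of them take the states counted in (45), with $y=(1+2\delta)\ell/\kappa$. These states have mean total area at least

$$c\,h^\alpha\exp\big[-\sigma\sqrt{(1+2\delta)\ell}-C\ell^{1/3}\big].$$

Each has $k=O(\sqrt\ell)$ narrow turnstiles on its path, so

$$A_S/h=\tau_Sg_S\ge\tau_{S_1}e^{-C\sqrt\ell}.$$

By (3), $\ln\tau_{S_1}\ge cL$. Since $\sqrt\ell=o(L)$, all these states are retained. The same estimate gives $\epsilon N_S\ge e^{-(1+\delta)\ell-C\sqrt\ell}$.

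Equation (39) now yields $1-n_S\le e^{C\sqrt\ell-\delta\ell/4}\to0$. By (15), $P_S(t)\ge1/2$ for all these states. Inserting this in (13) and letting $\delta\to0$ completes the proof of (11).

### H. The modified Markov model

In the model of [6] the rate out of $S$ through a turnstile is $\tilde W/A_S$, with $\tilde W=W\tanh(W/\hbar)$. The initial distribution is proportional to $A_S$. For $\hbar\le1$ we have $\tilde W\ge cW^2$.

By detailed balance, the mean passage time from $S$ to $S^-$ is the area of the subtree of $S$ divided by $\tilde W_S$. Summing along the path, the mean exit time from $S$ is at most $CA_S/W_S^2$.

Apply Markov's inequality, and repeat (40) and (41) with $A_S/W_S^2$ in place of $\tau_S$. The survival probability of that model obeys

$$P_{\rm Markov}(t)\le Ct^{-\zeta},\qquad\Big\langle\sum_ia_i(a_i/w_i^2)^\zeta\Big\rangle=1,\tag{46}$$

uniformly in $\hbar$, with $0<\zeta<\gamma-1$.

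Compare this with the unitary tree at $\kappa=2$, which has the same single-turnstile fluxes up to bounded factors. At $t=h^{-s}$ with $s>\alpha/\zeta$, Eqs. (11) and (46) give

$$P(t)/P_{\rm Markov}(t)\ge h^{-(s\zeta-\alpha)+o(1)}\to\infty.$$

The assumption that the turnstiles act independently therefore fails by a power of $h$.

## IV. Conclusions

We have determined the decay of the correlation function (6) on a unitary Meiss–Ott tree. The classical power law persists up to a time of order $h^{-\alpha/(\gamma-1)}$. The later decay is given by (11) and is slower than any power.

The trapped fraction and the break time do not depend on the exponent $\kappa$ that describes a single narrow turnstile. The slowing occurs even at $\kappa=1$, where every turnstile transmits its classical flux, so it is caused by interference. For a chain our result confirms the estimates of [7,8]. For a branching tree it replaces their exponents, and the constant $\sigma$ involves the whole function $m(s)$ on $[0,\alpha]$.

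The result concerns ensemble averages, bounded scaling factors and $\gamma<2$. We have not determined the shape of the crossover near $t_*$. The model omits regular islands, tunneling that bypasses a region, and antiunitary symmetries. Its application to the standard map rests on the random-matrix hypothesis for each chaotic region, and remains to be tested.
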